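\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\ET}{\mathbf H}
\newcommand{\PR}{\mathcal P^{\mathrm{ac}}_c(X)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Entropy tensor and nonnegative curvature]{A short proof that convexity of the entropy tensor characterises nonnegative Alexandrov curvature}
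\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serres proved that a finite-dimensional Alexandrov space is nonnegatively curved exactly when its block-diagonal entropy tensor is matrix displacement convex. We give a short proof of this theorem. The parallel trivialisation on which it rests is obtained from hinge comparison, the parallelogram law and compactness. It satisfies the second variation formula in all directions, so the full entropy tensor is convex as well. The converse is obtained by testing convexity on radial transports, whose potentials can be computed exactly.
\end{abstract}

\maketitle

\section*{Introduction}

The entropy tensor of an optimal transport is the matrix $-\int_0^t\hess_{\gamma(s)}\theta_s\,ds$, where $\gamma$ is a transport ray and $\theta_s$ is the Kantorovich potential at time $s$. Building on \cite{Shenfeld}, Aishwarya, Rotem and Shenfeld \cite{ARS} showed that its convexity detects nonnegative sectional curvature on Riemannian manifolds. Serres \cite[Thms.~2.1 and 3.1]{Serres} extended this to Alexandrov spaces, for the tensor with its tangential--normal entries removed. We give a shorter proof of both implications, and in the first one we keep those entries.

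\medskip
\noindent\textbf{Theorem 1} (Theorem~\ref{thm:forward}, informally).
\emph{On a nonnegatively curved Alexandrov space, the block-diagonal and the full entropy tensors are matrix displacement convex, in a parallel trivialisation that depends only on the ray.}

\medskip
\noindent\textbf{Theorem 2} (Theorem~\ref{thm:converse}, informally).
\emph{An Alexandrov space on which either tensor is matrix displacement convex, in any admissible trivialisation, is nonnegatively curved.}

\medskip
The work in Theorem~1 lies in finding isometries between the tangent spaces along a geodesic that form a cocycle and obey the second variation formula. For a single pair of points the formula is Petrunin's \cite{Pet98}, and it is stated for arbitrary vectors at regular points in \cite[\S1]{Pet11}. Serres adapts Petrunin's proof to obtain a cocycle on a dyadic grid, with the formula for normal vectors. His argument propagates sets from both ends of a segment and shows that they meet, using a quantitative rigidity lemma, Kirszbraun's theorem and the Brunn--Minkowski inequality.

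We assume neither result. From \cite{Pet98} we keep two ideas: the noncontracting one-step maps, and the control of their compositions by prolonging the geodesic. (Linear one-step maps along broken geodesics also occur in \cite[\S6]{Lebedeva}.) The main new step is an explicit chain of points whose energy is bounded by the parallelogram law; it replaces the volume argument. We work with energy rather than length, so tangential and normal vectors are treated together. The cocycle then follows from Tychonoff's theorem, at all regular times at once, and no grid or extension procedure is needed. The formula in mixed directions, left open in \cite[Rem.~2.12]{Serres} for the trivialisation built there, thus holds for ours. The passage from second variation to Hessians is that of \cite[Prop.~2.2]{Pet11}, taken without traces as in \cite{Serres}.

For Theorem~2, the proof in \cite{Serres} lets the target measure shrink to a point. This requires a blow-up analysis, stability of optimal maps and a matrix Riccati comparison with measure coefficients. We instead transport a contracted copy of a ball onto the ball itself. The potential is then a multiple of the squared distance to the centre, and the scalar inequality $u'\le-u^2$ suffices. Radial potentials are used for smooth manifolds in \cite[\S1.3]{Serres}; we show that they work without smoothness.

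\section{Preliminaries and the two entropy tensors}

\subsection{Facts from Alexandrov geometry}

Throughout, $(X,d)$ is a complete Alexandrov space of finite dimension $n$ with $\curv\ge\kappa$ for some $\kappa\in\R$, and $\mu_H$ is its $n$-dimensional Hausdorff measure. Geodesics are minimising and have constant speed. We write $\log_px\in T_pX$ for the initial velocity of a geodesic $[0,1]\to X$ from $p$ to $x$; the statements below hold for any choice of it. Unless another source is given, they are in \cite{AKP,BBI,BGP}.

\medskip
\noindent\textbf{Comparison.}
The space $X$ is proper and $\mu_H$ is locally doubling. Geodesics do not branch, so a geodesic that can be prolonged is the only one joining its endpoints. A function $f$ is \emph{$\lambda$-concave} if $f''\le\lambda$ along unit-speed geodesics. Triangle comparison for $\curv\ge0$ says precisely that $\frac12d(p,\cdot)^2$ is $1$-concave for every $p$. It implies the hinge comparison
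\begin{equation}\label{eq:hinge}
d(x,y)\le|\log_px-\log_py|\qquad(\curv\ge0).
\end{equation}
If $\curv\ge-1$, then $g=\cosh d(p,\cdot)$ satisfies $g''\le g$ along unit-speed geodesics. In particular, squared distance functions are semiconcave for every $\kappa$. We often use the following consequence of the triangle inequality:
\begin{equation}\label{eq:energy}
\frac{d(x,y)^2}{a+b}\le\frac{d(x,z)^2}{a}+\frac{d(z,y)^2}{b}\qquad(a,b>0).
\end{equation}

\medskip
\noindent\textbf{Regular points.}
A point $p$ is \emph{regular} if $T_pX$ is isometric to $\R^n$. Directions of geodesics are dense among all directions at $p$, and
\begin{equation}\label{eq:blowup}
d(x,y)=|\log_px-\log_py|+o(r)\qquad\text{uniformly for }x,y\in B(p,r).
\end{equation}
By density, for $v\in T_pX$ and $\eps_j\downarrow0$ there are points $x_j$ with $\log_px_j=\eps_jv+o(\eps_j)$.

\medskip
\noindent\textbf{Hessians.}
Let $f$ be locally Lipschitz and semiconcave. By Perelman's theorem (\cite{Perelman}; see \cite[\S1]{Pet11}), there is a set $\Reg f$ of regular points, of full measure, such that for $p\in\Reg f$
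\begin{equation}\label{eq:taylor}
f(x)=f(p)+\ip{\nabla f(p)}{v}+\tfrac12\ip{\hess_pf\,v}{v}+o(|v|^2),\qquad v=\log_px,
\end{equation}
with $\hess_pf$ symmetric. Read in the charts of \cite{Perelman}, the existence and the value of a Hessian are Borel conditions, also for functions depending continuously on a parameter. This justifies our uses of Fubini's theorem.

\subsection{The entropy tensors}

Let $\PR$ be the set of compactly supported probability measures that are absolutely continuous with respect to $\mu_H$. By Kantorovich duality and \cite[Thm.~1.1]{Bertrand}, two measures $\mu_0,\mu_1\in\PR$ have a unique optimal plan for the cost $\frac12d^2$, and they have a \emph{potential}
\[
\theta(x)=\max_{y\in K}\bigl\{\psi(y)-\tfrac12d(x,y)^2\bigr\}.
\]
Here $K\supset\operatorname{supp}\mu_1$ is compact, $\psi$ is continuous, and $y$ attains the maximum for almost every pair $(x,y)$ of the plan. A \emph{ray} is a geodesic $\gamma:[0,1]\to X$ such that $y=\gamma(1)$ attains the maximum for $x=\gamma(0)$. Almost every $x$ is the origin of exactly one ray, and its initial velocity is $\nabla\theta(x)$; this is the sign convention of \cite{ARS}. ``Almost every ray'' refers to the origin.

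For $0<t<1$ put $\theta_t(z):=\inf_x\{\theta(x)+d(x,z)^2/2t\}$. Locally the infimum may be taken over a compact set, so $\theta_t$ is semiconcave. For every ray $\gamma$, \eqref{eq:energy} gives
\begin{equation}\label{eq:sandwich}
\psi(\gamma(1))-\frac{d(z,\gamma(1))^2}{2(1-t)}\ \le\ \theta_t(z)\ \le\ \theta(\gamma(0))+\frac{d(\gamma(0),z)^2}{2t},
\end{equation}
with equalities at $z=\gamma(t)$. It also gives, for $0<s<t<1$,
\begin{equation}\label{eq:HJ}
\theta_t(y)\le\theta_s(x)+\frac{d(x,y)^2}{2(t-s)},
\end{equation}
with equality at $(x,y)=(\gamma(s),\gamma(t))$. A time $t$ is \emph{good} for $\gamma$ if $\gamma(t)\in\Reg\theta_t$.

\begin{definition}[{after \cite[Def.~1.1]{Serres}}]\label{def:tensor}
Let $\gamma$ be a ray for which almost every time is good. Consider linear isometries $\tau_{s\to t}:T_{\gamma(s)}X\to T_{\gamma(t)}X$, given for $s<t$ in a full-measure set of good times, such that
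\begin{equation}\label{eq:cocycle}
\tau_{r\to t}\circ\tau_{s\to r}=\tau_{s\to t},\qquad \tau_{s\to t}\,\dot\gamma(s)=\dot\gamma(t).
\end{equation}
Let $U_t$ be the matrix of $\hess_{\gamma(t)}\theta_t$ in a $\tau$-parallel orthonormal frame whose first vector is $\dot\gamma/|\dot\gamma|$. Let $c_t$ be its tangential entry and $V_t$ its block on $\dot\gamma^\perp$. (On a constant ray, $V_t=U_t$ and there is no $c_t$.) The \emph{block-diagonal} and \emph{full entropy tensors} are
\[
\ET_t=-\int_0^tA_s\,ds,\qquad\text{with }A=\operatorname{diag}(c,V)\text{ and }A=U\text{ respectively}.
\]
The trivialisation $\tau$ is \emph{admissible} if $A$ is measurable and locally bounded on $(0,1)$. The tensor is \emph{matrix displacement convex} along $\gamma$ if $\ddot\ET\succeq\dot\ET^2$, that is,
\begin{equation}\label{eq:MDC}
\dot A\preceq-A^2\qquad\text{as distributions on }(0,1).
\end{equation}
This involves only $\dot\ET$, so the lower limit of the integral plays no role.
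\end{definition}

\begin{rem}
In \cite{Serres} the isometries need only be given on a dense set of times, from which $V$ is extended to almost every time. The extension is understood to represent the normal block of the Hessian almost everywhere, in some orthonormal frame \cite[Rem.~2.14 and \S3]{Serres}; an arbitrary extension would carry no information about $X$. Adding those frames to the trivialisation brings us back to Definition~\ref{def:tensor}.
\end{rem}

\section{Nonnegative curvature implies matrix displacement convexity}

In this section $\curv\ge0$.

\begin{thm}\label{thm:forward}
Let $\mu_0,\mu_1\in\PR$ and let $\theta$ be a potential. Along $\mu_H$-almost every ray, the trivialisation of Proposition~\ref{prop:trivialisation} is admissible, and both the block-diagonal and the full entropy tensors are matrix displacement convex.
\end{thm}

\subsection{A parallel trivialisation with the second variation formula}

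Fix a geodesic $\gamma:[0,1]\to X$, and assume that the set $D$ of times $t\in(0,1)$ at which $\gamma(t)$ is regular is dense. For $t\in D$ write $T_t:=T_{\gamma(t)}X$, $\xi_t:=\dot\gamma(t)$ and $\log_t:=\log_{\gamma(t)}$. Thus $\log_t\gamma(r)=(r-t)\xi_t$. The speed of $\gamma$ is denoted $|\xi|$. Fix also $\eps_j:=1/j$ and a nonprincipal ultrafilter $\omega$ on $\mathbb N$.

A \emph{variation} at time $t\in D$, with \emph{velocity} $v\in T_t$, is a sequence $\bv=(x_j,v_j)$ in $X\times T_t$ such that
\begin{equation}\label{eq:variation}
v_j/\eps_j\to v,\qquad d(x_j,y)\le|v_j-\log_ty|\quad\text{for all }y\in X.
\end{equation}
By \eqref{eq:hinge}, every $v$ is the velocity of a variation with $v_j=\log_tx_j$. We fix one such variation for each $v$ and denote it simply by $v$. Any other variation with velocity $v$ stays within $o(\eps_j)$ of this one, by \eqref{eq:variation}. So \eqref{eq:blowup} gives, for two variations at the same time,
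\begin{equation}\label{eq:first}
d(x_j,x_j')/\eps_j\to|v-v'|.
\end{equation}

Let $\bv=(x_j,v_j)$ and $\bw=(y_j,w_j)$ be variations at times $s<t$, and let $h:=t-s$. We subtract from the energy its terms of order zero and one:
\begin{gather*}
I^j:=\frac{d(x_j,y_j)^2}{h}-h|\xi|^2+2\ip{\xi_s}{v_j}-2\ip{\xi_t}{w_j},\\
I_{s,t}(\bv,\bw):=\lim_\omega\,\eps_j^{-2}I^j .
\end{gather*}
In Euclidean space $I_{s,t}(\bv,\bw)=|w-v|^2/h$. The aim of this subsection is the following comparison.

\begin{prop}[the trivialisation]\label{prop:trivialisation}
There are linear isometries $\tau_{s\to t}:T_s\to T_t$, for $s<t$ in $D$, which satisfy \eqref{eq:cocycle} and, for all variations $\bv$ at $s$ and $\bw$ at $t$,
\begin{equation}\label{eq:SV}
I_{s,t}(\bv,\bw)\le\frac{|w-\tau_{s\to t}v|^2}{t-s}.\tag{SV}
\end{equation}
\end{prop}

Call a map $F$ from the variations at a given time to a Euclidean space \emph{expanding} if $|F\bw|\ge|w|$ and $|F\bw-F\bw'|\ge|w-w'|$ for all $\bw,\bw'$. Since vectors are regarded as variations, expanding maps can be composed, and the result is expanding.

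\begin{lem}[one step]\label{lem:onestep}
For $s<r<t$ in $D$ and variations $\bv,\bz,\bw$ at these times,
\begin{gather}
I_{s,t}(\bv,\bw)\le I_{s,r}(\bv,\bz)+I_{r,t}(\bz,\bw),\label{eq:triangle}\\
I_{s,t}(\bv,\bw)\ge-\frac{|v|^2}{s}-\frac{|w|^2}{1-t}.\label{eq:lower}
\end{gather}
Moreover, there are expanding maps $\Phi=\Phi_{s,t}$, from variations at $t$ to $T_s$, and $\Psi=\Psi_{s,t}$, from variations at $s$ to $T_t$, such that
\begin{align}
(t-s)\,I_{s,t}(\bv,\bw)&\le|v-\Phi\bw|^2-\bigl(|\Phi\bw|^2-|w|^2\bigr),\label{eq:Phi}\\
(t-s)\,I_{s,t}(\bv,\bw)&\le|w-\Psi\bv|^2-\bigl(|\Psi\bv|^2-|v|^2\bigr).\label{eq:Psi}
\end{align}
\end{lem}

\begin{proof}
Inequality \eqref{eq:triangle} holds for each $j$ by \eqref{eq:energy}, as the linear terms at time $r$ cancel. Next, apply \eqref{eq:energy} to the points $\gamma(0),x_j,y_j,\gamma(1)$ and use \eqref{eq:variation}:
\[
|\xi|^2\le\frac{|v_j+s\xi_s|^2}{s}+\frac{d(x_j,y_j)^2}{h}+\frac{|w_j-(1-t)\xi_t|^2}{1-t}.
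\]
This says that $I^j\ge-|v_j|^2/s-|w_j|^2/(1-t)$, and proves \eqref{eq:lower}.

Put $\eta_j:=\log_sy_j-h\xi_s$. By \eqref{eq:variation} at time $t$ we have $|\log_sy_j|=d(\gamma(s),y_j)\le|w_j+h\xi_t|$. By \eqref{eq:variation} at time $s$ it follows that
\[
d(x_j,y_j)^2\le|v_j-\log_sy_j|^2\le|v_j|^2-2\ip{v_j}{h\xi_s+\eta_j}+|w_j+h\xi_t|^2,
\]
that is,
\[
hI^j\le|v_j|^2+|w_j|^2-2\ip{v_j}{\eta_j}.
\]
Together with the lower bound on $I^j$, this gives $\ip{v_j}{\eta_j}\le O(\eps_j^2)$ for every $\bv$. Letting $v$ run through an orthonormal basis and its negative, we get $\eta_j=O(\eps_j)$. Hence $\Phi\bw:=\lim_\omega\eta_j/\eps_j$ exists and satisfies \eqref{eq:Phi}.

For a second variation $\bw'$, \eqref{eq:hinge} gives $|\eta_j-\eta_j'|\ge d(y_j,y_j')$, so $|\Phi\bw-\Phi\bw'|\ge|w-w'|$ by \eqref{eq:first}. The constant variation $(\gamma(t),0)$ is sent to $0$, so $\Phi$ is expanding. Reversing $\gamma$ leaves $I^j$ unchanged and produces $\Psi$.
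\end{proof}

\begin{lem}[limits of expanding maps]\label{lem:rigid}
Let $F_m$ be expanding maps from the variations at $t$ to $T_r$, with $\limsup_m|F_m\bw|\le|w|$ for every $\bw$. Then there is a linear isometry $R:T_t\to T_r$ such that $\lim_\omega F_m\bw=Rw$ for every $\bw$.
\end{lem}

\begin{proof}
The limit $F$ is expanding and $|F\bw|=|w|$. Hence $\ip{F\bw}{F\bw'}\le\ip{w}{w'}$. When $w'=-w$, this forces $F\bw'=-F\bw$. So $F\bw$ depends only on $w$, and is odd in $w$. Changing the sign of $w'$ now reverses the inequality. Thus $F$ preserves inner products and is linear. It is onto because both spaces have dimension $n$.
\end{proof}

\begin{lem}[second variation for one pair]\label{lem:pair}
For $s<t$ in $D$ there is a linear isometry $P:T_s\to T_t$ with $I_{s,t}(\bv,\bw)\le|w-Pv|^2/(t-s)$ for all $\bv,\bw$.
\end{lem}

\begin{proof}
Fix $r\in D\cap(s,t)$. We cross $[s,r]$ in a single step and $[r,t]$ in many small steps, and finally let $r\downarrow s$.

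\smallskip\noindent\emph{(a) Orbits.}
Let $r=t_0<\dots<t_N=t$ be points of $D$ with $h_k:=t_{k+1}-t_k\le\delta$. Write
\[
\Phi_k:=\Phi_{t_k,t_{k+1}},\qquad e_k(\bz):=|\Phi_k\bz|^2-|z|^2\ge0 .
\]
The \emph{orbit} of a variation at $t$ with velocity $b$ starts from that variation, called $b_N$, and continues by $b_k:=\Phi_kb_{k+1}$. By \eqref{eq:Phi},
\[
I_{t_k,t_{k+1}}(b_k,b_{k+1})\le-e_k(b_{k+1})/\delta=-\bigl(|b_k|^2-|b_{k+1}|^2\bigr)/\delta .
\]
Summing with \eqref{eq:triangle} and comparing with \eqref{eq:lower}, we find
\[
\Bigl(1-\frac\delta r\Bigr)|b_0|^2\le\Bigl(1+\frac{\delta}{1-t}\Bigr)|b|^2 .
\]
Fix a sequence of partitions with $\delta\to0$ and $\delta\le r-s$. By Lemma~\ref{lem:rigid} there is a linear isometry $R_r:T_t\to T_r$ such that $b_0\to R_rb$ along $\omega$, for every orbit.

\smallskip\noindent\emph{(b) An explicit chain.}
We claim that, for all $\bv$ and $\bw$,
\begin{equation}\label{eq:claim}
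I_{s,t}(\bv,\bw)\le\frac{|w-R_r^{-1}\Psi_{s,r}\bv|^2}{t-s}.
\end{equation}
Put $a:=\Psi_{s,r}\bv$ and $b:=-R_r^{-1}a$. For one of our partitions, let $(b_k)$ be the orbit of $b$ and set $\ell_k:=t_k-s$. Starting from $z_N:=\bw$, define
\[
u_k:=\Phi_kz_{k+1}+b_k,\qquad z_k:=-b_k+\frac{\ell_k}{\ell_{k+1}}\,u_k .
\]
Thus each step applies $\Phi_k$ and then moves a fraction $h_k/\ell_{k+1}$ of the way to $-b_k$. Since $z_k-\Phi_kz_{k+1}=-(h_k/\ell_{k+1})u_k$ and $\ell_k+h_k=\ell_{k+1}$, \eqref{eq:Phi} gives
\[
\frac{|z_k+b_k|^2}{\ell_k}+I_{t_k,t_{k+1}}(z_k,z_{k+1})\le\frac{|u_k|^2}{\ell_{k+1}}-\frac{e_k(z_{k+1})}{h_k}.
\]
The map $\Phi_k$ expands differences. By the parallelogram law, it therefore almost contracts sums:
\begin{align*}
|u_k|^2&=2|\Phi_kz_{k+1}|^2+2|\Phi_kb_{k+1}|^2-|\Phi_kz_{k+1}-\Phi_kb_{k+1}|^2\\
&\le|z_{k+1}+b_{k+1}|^2+2e_k(z_{k+1})+2e_k(b_{k+1}).
\end{align*}
As $\ell_{k+1}\ge(r-s)+h_k\ge2h_k$, the two terms in $e_k(z_{k+1})$ have a nonpositive sum. Hence
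\[
\frac{|z_k+b_k|^2}{\ell_k}+I_{t_k,t_{k+1}}(z_k,z_{k+1})\le\frac{|z_{k+1}+b_{k+1}|^2}{\ell_{k+1}}+\frac{2\bigl(|b_k|^2-|b_{k+1}|^2\bigr)}{r-s}.
\]
This telescopes, and \eqref{eq:triangle} yields
\begin{equation}\label{eq:telescope}
\frac{|z_0+b_0|^2}{r-s}+I_{r,t}(z_0,\bw)\le\frac{|w+b|^2}{t-s}+\frac{2\bigl(|b_0|^2-|b|^2\bigr)}{r-s}.
\end{equation}
Now refine the partition. Along $\omega$ we have $b_0\to-a$, and the last term tends to $0$. The vector $z_0$ stays bounded, by \eqref{eq:telescope}, \eqref{eq:lower} and the inequality $1/(r-s)>1/r$. So replacing $b_0$ by $-a$ on the left of \eqref{eq:telescope} costs $o(1)$. Finally, \eqref{eq:triangle} and \eqref{eq:Psi} give
\[
I_{s,t}(\bv,\bw)\le\frac{|z_0-a|^2}{r-s}+I_{r,t}(z_0,\bw)\le\frac{|w+b|^2}{t-s}+o(1),
\]
which proves \eqref{eq:claim}.

\smallskip\noindent\emph{(c) Conclusion.}
Apply \eqref{eq:Psi} and \eqref{eq:lower} on $[s,r]$ to the pair $(\bv,\Psi_{s,r}\bv)$:
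\[
\Bigl(1-\frac{r-s}{1-r}\Bigr)|\Psi_{s,r}\bv|^2\le\Bigl(1+\frac{r-s}{s}\Bigr)|v|^2 .
\]
So Lemma~\ref{lem:rigid} applies to the expanding maps $R_r^{-1}\Psi_{s,r}$, along a sequence $r\downarrow s$ in $D$. Let $P$ be their limit, and pass to the limit in \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trivialisation}]
Let $G_{s,t}$ be the set of all isometries as in Lemma~\ref{lem:pair}. It is closed and nonempty. If $P\in G_{s,r}$ and $P'\in G_{r,t}$, then, as in \cite[Lem.~2.10]{Serres},
\[
I_{s,t}(\bv,\bw)\le\min_{z\in T_r}\Bigl\{\frac{|z-Pv|^2}{r-s}+\frac{|w-P'z|^2}{t-r}\Bigr\}=\frac{|w-P'Pv|^2}{t-s},
\]
so $P'P\in G_{s,t}$.

The families $(E_t)_{t\in D}$ of linear isometries $E_t:\R^n\to T_t$ form a compact space, by Tychonoff's theorem. Each condition $E_tE_s^{-1}\in G_{s,t}$ is closed. Finitely many of these conditions can be met: order the times involved, choose an element of $G$ for each consecutive pair, and compose. Hence some family meets them all, and $\tau_{s\to t}:=E_tE_s^{-1}$ is a cocycle satisfying \eqref{eq:SV}.

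Lastly, take $x_j=\gamma(s+\eps_j)$ and $y_j=\gamma(t-\eps_j)$, with velocities $\xi_s$ and $-\xi_t$. Then $I_{s,t}=4|\xi|^2/(t-s)$, and \eqref{eq:SV} reads $2|\xi|\le|\xi_t+\tau_{s\to t}\xi_s|$. Therefore $\tau_{s\to t}\xi_s=\xi_t$.
\end{proof}

\begin{rem}
Expanding the square shows that \eqref{eq:SV} means
\[
d(x_j,y_j)^2\le|(t-s)\xi_t+w_j-\tau_{s\to t}v_j|^2+o(\eps_j^2)\qquad\text{along }\omega .
\]
Quasigeodesics obey hinge comparison, so $x_j=\exp_{\gamma(s)}(\eps_jv)$, $v_j=\eps_jv$ is a variation when $\exp$ follows quasigeodesics. Thus $\tau$ has the properties in \cite[Prop.~2.11]{Serres}, and also the stronger one in \cite[Rem.~2.12]{Serres}.

On a smooth manifold $\tau$ is the Levi-Civita transport $\Pi$. Indeed, for unit vectors one has $hI_{s,t}(v,w)=|w-\Pi_{s\to t}v|^2+O(h^2)$. So \eqref{eq:SV} gives $\|\tau_{s\to t}-\Pi_{s\to t}\|=O(h^2)$, and subdividing $[s,t]$ gives equality.
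\end{rem}

\subsection{Proof of Theorem~\ref{thm:forward}}

By Lemma~\ref{lem:rays}, almost every time is good along almost every ray. Fix such a ray $\gamma$, and let $\tau$ be given by Proposition~\ref{prop:trivialisation}.

\medskip
\noindent\textbf{Step 1 (gradient and bounds).}
Let $t$ be good, $z\in X$ and $w=\log_tz$. By \eqref{eq:sandwich} and \eqref{eq:hinge},
\[
-\frac{|w|^2}{2(1-t)}\le\theta_t(z)-\theta_t(\gamma(t))-\ip{\xi_t}{w}\le\frac{|w|^2}{2t}.
\]
Hence $\nabla\theta_t(\gamma(t))=\xi_t$ and $-\frac1{1-t}\Id\preceq U_t\preceq\frac1t\Id$.

\medskip
\noindent\textbf{Step 2 (Hessian comparison).}
Let $s<t$ be good and $h=t-s$. Insert the points $x_j,y_j$ of the variations $v,w$ into \eqref{eq:HJ}, and expand both potentials by \eqref{eq:taylor}. The terms of order zero and one are those subtracted in $I^j$. Therefore, in a $\tau$-parallel frame,
\begin{equation}\label{eq:hesscomp}
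\ip{U_tw}{w}-\ip{U_sv}{v}\le I_{s,t}(v,w)\le\frac{|w-v|^2}{h}\qquad(v,w\in\R^n).
\end{equation}
Taking $v,w$ both tangential or both normal, we get the same inequality for $c$ and for $V$.

\medskip
\noindent\textbf{Step 3 (Riccati inequality).}
Let $A$ be any of $U$, $c$, $V$. The choice $v=w$ shows that $A$ is nonincreasing on the good times. So it is measurable, and $\tau$ is admissible by Step~1. The choice $v=w-hA_sw$ gives
\begin{equation}\label{eq:discrete}
A_{s+h}\preceq A_s-hA_s^2+h^2A_s^3 .
\end{equation}
For fixed $h$ this holds for almost every $s\in(0,1-h)$. Integrate it against $\chi(s)/h$, where $0\le\chi\in C_c^\infty(0,1)$, and let $h\to0$. We obtain $-\int\chi'A\preceq-\int\chi A^2$, which is \eqref{eq:MDC}.\qed

\begin{rem}[other trivialisations]
Steps~2 and~3 use nothing about $\tau$ except \eqref{eq:cocycle} and \eqref{eq:SV}. For $V$ they use \eqref{eq:SV} only on normal vectors, along points at which the expansion \eqref{eq:taylor} is available, and $c$ does not depend on $\tau$. A dense set of good times is also enough, since $V$ is monotone on it and \eqref{eq:discrete} passes to limits from the right. So the same steps prove block-diagonal convexity in every trivialisation with these properties, including the one named in \cite[Thm.~2.1]{Serres}.
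\end{rem}

\section{Matrix displacement convexity implies nonnegative curvature}

\begin{thm}\label{thm:converse}
Let $X$ have $\curv\ge\kappa$ for some $\kappa\in\R$. Assume that every pair $\mu_0,\mu_1\in\PR$ has a potential such that $\mu_0$-almost every ray carries an admissible trivialisation in which the block-diagonal entropy tensor, or the full one, is matrix displacement convex. Then $\curv\ge0$.
\end{thm}

The hypothesis is invariant under scaling, so we assume $\kappa=-1$. Fix $p\in X$ and put $f:=\frac12d(p,\cdot)^2$. We must show that $f$ is $1$-concave. This follows from Propositions~\ref{prop:ae} and~\ref{prop:everywhere}.

\subsection{Radial transports bound the Hessian of the squared distance}

\begin{prop}\label{prop:ae}
Under the hypothesis of Theorem~\ref{thm:converse}, $\hess f\preceq\Id$ almost everywhere.
\end{prop}

\begin{proof}
Fix $B=B(p,R)$ and $\eps\in(0,\frac13)$. Let $F_\lambda:B\to B$ be the contraction towards $p$ with ratio $\lambda$, as in Lemma~\ref{lem:contraction}.

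\medskip
\noindent\textbf{Step 1 (the transport).}
Let $\mu_1$ be the normalised restriction of $\mu_H$ to $B$, and let $\mu_0:=(F_\eps)_\#\mu_1$. By Lemma~\ref{lem:contraction}, $\mu_0\in\PR$. By \eqref{eq:energy},
\[
(1-\eps)f(y)-\frac{1-\eps}{\eps}f(x)\le\frac12d(x,y)^2,
\]
with equality when $x=F_\eps(y)$. So $(F_\eps,\mathrm{id})_\#\mu_1$ is the optimal plan. For almost every $y\in B$, the hypothesis thus applies to the ray
\[
\gamma_y(t):=F_{\lambda_t}(y),\qquad\lambda_t:=\eps+(1-\eps)t .
\]

\medskip
\noindent\textbf{Step 2 (the potential).}
Let $\theta,\psi$ be given by the hypothesis. The identity $\psi(y)=\theta(F_\eps y)+\frac12d(F_\eps y,y)^2$ holds for almost every $y\in B$. It extends to every $y\in B$ joined to $p$ by a unique geodesic, since $F_\eps$ is continuous at such a point. Let $\sigma$ be a unit-speed geodesic in $B$ starting at $p$, and let $r,r'$ be interior parameters. Comparing $\sigma(r')$ with the maximiser $\sigma(r)$ in the definition of $\theta(\sigma(\eps r))$, we get
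\begin{align*}
\psi(\sigma(r'))-\psi(\sigma(r))&\le\tfrac12(r'-\eps r)^2-\tfrac12(r-\eps r)^2\\
&=(1-\eps)r(r'-r)+\tfrac12(r'-r)^2 .
\end{align*}
Exchanging $r$ and $r'$ shows that $(\psi\circ\sigma)'(r)=(1-\eps)r$. Hence $\psi=\psi(p)+(1-\eps)f$ on $B$. The equality case of \eqref{eq:sandwich} now gives
\begin{equation}\label{eq:radial}
\theta_t=\psi(p)+\frac{1-\eps}{\lambda_t}\,f\qquad\text{at }\gamma_y(t),\text{ for almost every }y\in B .
\end{equation}

\medskip
\noindent\textbf{Step 3 (the normal block).}
Along $\gamma_y$, let $e$ be a parallel unit normal vector and $u(t):=\ip{V_te}{e}$. Either form of \eqref{eq:MDC} gives $u'\le-u^2$. By Jensen's inequality, a mollification $u_\delta$ satisfies the same inequality on $(\delta,1-\delta)$. If $u_\delta(t)>0$, then $u_\delta>0$ and $(1/u_\delta)'\ge1$ on $(\delta,t]$, so $u_\delta(t)\le1/(t-\delta)$. Using countably many $e$, we conclude that $V_t\preceq\frac1t\Id$ for almost every $t$.

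By Fubini's theorem, for almost every $t\in(\frac12,1)$ this bound and \eqref{eq:radial} hold for all $y$ in a Borel set $B_t\subset B$ of full measure. Put $S_t:=F_{\lambda_t}(B_t)$. Almost every $z\in S_t$ is a density point of $S_t$ and lies in $\Reg f\setminus\{p\}$. By doubling and \eqref{eq:blowup}, every vector in $T_zX$ is then a limit of vectors $j\log_zz_j$ with $z_j\in S_t$. The two sides of \eqref{eq:radial} agree on $S_t$, so by \eqref{eq:taylor} they have the same gradient, and then the same Hessian, at $z$. Let $\nu\in T_zX$ be the unit vector pointing to $p$, which is tangent to the ray. We have shown that
\begin{equation}\label{eq:normal}
\hess_zf\big|_{\nu^\perp}\preceq\frac{\lambda_t}{(1-\eps)t}\Id\preceq(1+3\eps)\Id .
\end{equation}

\medskip
\noindent\textbf{Step 4 (the radial direction).}
We check that $\hess_zf\,\nu=\nu$; compare \cite[Lem.~3.7]{Serres}. The function $g=\cosh d(p,\cdot)$ is a smooth function of $f$ with positive derivative, so it has an expansion \eqref{eq:taylor} at $z$. From $g''\le g$ we get $g(z)\Id-\hess_zg\succeq0$. Equality holds along the geodesic to $p$, so this nonnegative form vanishes on $\nu$, and $\nu$ lies in its kernel. Thus $\nu$ is an eigenvector of $\hess_zg$. As $\nabla f(z)$ is a multiple of $\nu$, the chain rule shows that $\nu$ is also an eigenvector of $\hess_zf$. The eigenvalue is $1$, because $f''=1$ along the geodesic to $p$.

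With \eqref{eq:normal}, this gives $\hess f\preceq(1+3\eps)\Id$ almost everywhere on $S_t\subset B$. By Lemma~\ref{lem:contraction}, $\mu_H(S_t)\to\mu_H(B)$ as $t\to1$. So the bound holds almost everywhere on $B$. Let $\eps\to0$ and $R\to\infty$.
\end{proof}

\subsection{From the Hessian bound to triangle comparison}

The last step is the case of \cite[Lem.~3.8]{Serres} with a single function and a constant bound. The contraction maps give it directly.

\begin{prop}\label{prop:everywhere}
If $\hess f\preceq\Id$ almost everywhere, then $f$ is $1$-concave.
\end{prop}

\begin{proof}
By continuity it suffices to treat a geodesic $\sigma:[0,1]\to X$ that can be prolonged, and is therefore the only one from $q=\sigma(0)$ to $\sigma(1)$. Let $N$ be a Borel null set off which $\hess f$ exists and is at most $\Id$. Apply Lemma~\ref{lem:contraction} in a large ball centred at $q$. Each set $F_\lambda^{-1}(N)$ is null. By Fubini's theorem, for almost every $y$ the geodesic $\sigma_y$ from $q$ to $y$ meets $N$ only at a null set of times.

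For such $y$, the function $f\circ\sigma_y$ is semiconcave, so the singular part of its second derivative is nonpositive. The density of the remaining part is given almost everywhere by the second-order Taylor expansion, and is at most $d(q,y)^2$ by \eqref{eq:taylor}. Hence $\lambda\mapsto f(\sigma_y(\lambda))-\frac12d(q,y)^2\lambda^2$ is concave. Let $y\to\sigma(1)$ through such points. By Arzel\`a--Ascoli and uniqueness, $\sigma_y\to\sigma$ uniformly, and concavity passes to the limit.
\end{proof}

Since $p$ was arbitrary, Theorem~\ref{thm:converse} is proved.

\appendix

\section{Geodesics and null sets}

We include two standard distortion estimates. For the first see \cite[Ch.~8]{Villani}; the second underlies the Bishop--Gromov inequality \cite[Ch.~10]{BBI}.

\begin{lem}[good times]\label{lem:rays}
If $\curv\ge0$, then along $\mu_H$-almost every ray almost every time is good.
\end{lem}

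\begin{proof}
Let $\gamma,\sigma$ be rays, with times written as subscripts. By the maximality defining a ray,
\[
\Delta:=d(\gamma_0,\sigma_1)^2+d(\gamma_1,\sigma_0)^2-d(\gamma_0,\gamma_1)^2-d(\sigma_0,\sigma_1)^2\ge0 .
\]
Using $1$-concavity of half the squared distance along $\gamma$ and then along $\sigma$,
\[
d(\gamma_t,\sigma_t)^2\ge(1-t)^2d(\gamma_0,\sigma_0)^2+t^2d(\gamma_1,\sigma_1)^2+t(1-t)\Delta .
\]
So for fixed $t\in(0,1)$ the map $\gamma_t\mapsto\gamma_0$ is well defined and Lipschitz. It sends the null set of points $\gamma_t\notin\Reg\theta_t$ to a null set. Fubini's theorem concludes.
\end{proof}

\begin{lem}[contraction towards a point]\label{lem:contraction}
Let $\curv\ge-1$ and $B=B(p,R)$. Choose geodesics $\sigma_y:[0,1]\to X$ from $p$ to $y\in B$, Borel in $y$, and put $F_\lambda(y):=\sigma_y(\lambda)$ for $0<\lambda\le1$. Then
\[
\mu_H(F_\lambda(E))\ge\Bigl(\frac{\sinh\lambda R}{\sinh R}\Bigr)^n\mu_H(E)\qquad\text{for every Borel set }E\subset B .
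\]
In particular, preimages of null sets under $F_\lambda$ are null.
\end{lem}

\begin{proof}
In the hyperbolic plane, radial dilation by $1/\lambda$ is Lipschitz on the ball of radius $\lambda R$, with constant $L=\sinh R/\sinh\lambda R$, as one reads from the metric $d\rho^2+\sinh^2\!\rho\,d\phi^2$. Comparison for the triangle $pyy'$ therefore gives $d(y,y')\le L\,d(F_\lambda y,F_\lambda y')$. So $F_\lambda$ is injective with an $L$-Lipschitz inverse, and $\mu_H(E)\le L^n\mu_H(F_\lambda(E))$.
\end{proof}

\end{document}
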